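\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\let\emptyset\varnothing

\title{A short proof of nematic order for hard rods\\ and hard rectangles on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A recent theorem of Q.~He states that $l\times w$ hard rectangles on the square lattice, with two orientations, have a nematic phase once the aspect ratio $k=l/w$ is at least $10^{72}$.
We give a short and elementary proof of this theorem, including its bounds on the one- and two-point correlation functions.
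The proof uses no cluster expansion.
Instead, a Peierls estimate and a disagreement-percolation estimate are established together by induction on the volume.
The same argument works for all $k\ge 3\cdot 10^{12}$.
\end{abstract}

\section{Introduction}

Long hard particles obstruct each other much less when they are parallel.
Onsager~\cite{onsager} predicted that this alone can produce a nematic phase, in which the particles share a direction while their positions stay disordered.
Rectangles on $\Z^2$ that may lie horizontally or vertically are among the simplest systems in which one can try to prove this prediction.

\subsection{Background}

Simulations indicate that lattice rods and rectangles have a nematic phase from aspect ratio $7$ onward~\cite{ghosh,kundu}.
For very long rods, a proof was given by Disertori--Giuliani~\cite{dg}, who combined two cluster expansions with Pirogov--Sinai theory.
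Disertori--Giuliani--Jauslin~\cite{dgj} carried the method over to plates in three dimensions.
Building on both papers, He~\cite{he} treated rectangles of any width and made all constants explicit, arriving at the sufficient condition $k\ge10^{72}$.
This is the theorem that we reprove.

If parallel rectangles were allowed to overlap, the system would be a Widom--Rowlinson model.
There, as Ruelle~\cite{ruelle} showed, an interface between the two species consists of empty cells, and it can be removed by exchanging the species inside it.
For hard rectangles, exchanging the orientations is a symmetry only when it is combined with a reflection of space, which changes the region inside the interface.
The main difficulty is therefore to show that, in a region of arbitrary shape, the logarithms of the partition functions with horizontal and with vertical boundary conditions differ by at most a boundary term.
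The expansions in~\cite{dg,dgj,he} serve this purpose; see also the work of Bricmont--Kuroda--Lebowitz~\cite{bkl} on non-symmetric Widom--Rowlinson models.

\subsection{Method and main result}

We divide the plane into blocks of side about $3l$ and call a block bad if it contains an empty cell of side about $l/4$.
The proof is an induction on the volume with three steps.
\begin{enumerate}
\item If the two boundary conditions are comparable in all smaller regions, then any prescribed $j$ blocks are all bad with probability at most $\delta^j$, where $\delta$ is small.
\item It follows that two independent samples rarely contain a long chain of overlapping rectangles.
\item It follows that the change in $\log Z$ caused by deleting one block hardly depends on distant parts of the region. Deleting the blocks one at a time, in two orders that are mirror images of each other, shows that the two boundary conditions are comparable in the present region.
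\end{enumerate}
The second step also gives the correlation estimates.
Thus no polymer representation, truncated weights or estimates on derivatives are needed.

Several of the ingredients are known.
The coarse-graining is a variant of those in~\cite{ruelle,dg,he}.
Changing the boundary condition inside a contour, and controlling the cost by induction, is the basic idea of Pirogov--Sinai theory~\cite{zahradnik}.
The exchange of two samples along a cluster is due to van den Berg~\cite{berg} and, for hard-core gases, van den Berg--Steif~\cite{bergsteif}.
Writing $\log Z$ as a sum of lexicographic increments is the sequential cavity method of Gamarnik--Katz~\cite{gk}.
Hadas--Peled~\cite{hp} and He~\cite{hedimer} have combined bounds of the form $\delta^j$ with two-sample arguments in other liquid-crystal models, where such bounds come from reflection positivity.
Our contribution is to close the loop, so that the two-sample argument itself supplies the input of the Peierls estimate.

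Informally, we prove the following.

\begin{theorem*}[Nematic order]
If $k\ge3\cdot10^{12}$, then $l\times w$ hard rectangles on $\Z^2$ have orientational order and exponentially decaying correlations on an explicit interval of fugacities.
For $k\ge10^{72}$, all conclusions of the main theorem of~\cite{he} hold.
\end{theorem*}

\subsection{Open problems}

We have not optimized the constants, and we do not expect an argument of this type to come close to $k=7$.
For rods ($w=1$), our hypotheses read $k^{-2}\ll z\ll k^{-3/2}$.
This contains the interval in~\cite{he}, but it is smaller than the non-explicit range $k^{-2}\ll z\ll k^{-1}$ in~\cite{dg}.
It would be interesting to cover the larger range by an equally short argument.

\section{Preliminaries}

\subsection{Model and main result}

\paragraph{Elementary objects}
Fix integers $l>w\ge1$ and a fugacity $z>0$, and put
\[
k:=l/w,\qquad \ell:=\lceil l/2\rceil,\qquad \Delta:=(2w-1)(2l-1).
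\]
A \textbf{rectangle} is a translate by a vector of $\Z^2$ of $[0,l]\times[0,w]$ (horizontal, sign $+$) or of $[0,w]\times[0,l]$ (vertical, sign $-$).
Its \textbf{anchor} is obtained by rounding down both coordinates of its center.
Each site of $\Z^2$ anchors one rectangle of each orientation.
Two rectangles \textbf{overlap} if their interiors meet; in particular, a rectangle overlaps itself.
All distances are taken in the maximum norm, written $|\cdot|$.

\begin{lemma}[Excluded volume]\label{lem:geometry}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item A rectangle overlaps exactly $\Delta$ rectangles of its own orientation.
\item The anchors of overlapping rectangles are within distance $2\ell$.
\item A horizontal and a vertical rectangle overlap if their anchors are within distance $\ell-1$.
\end{enumerate}
\end{lemma}

The proof is given in Sec.~\ref{sec:geometry}.

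The \textbf{tile} with index $x\in\Z^2$ is $\ell x+[0,\ell)^2$, and the \textbf{block} with index $x$ is $6\ell x+[0,6\ell)^2$.
Blocks are the smoothing squares of~\cite{he}.
We identify each block with its index and call $x$ and $y$ \textbf{adjacent} if $|x-y|=1$.
Paths and connected sets of blocks always refer to this relation, in which every block has eight neighbors.
For a set $U$ of blocks, $\partial U$ is the set of blocks outside $U$ with a neighbor in $U$, and $U^\circ$ is the set of blocks of $U$ all of whose neighbors are in $U$.
We write $R^\pm(U)$ for the set of rectangles of sign $\pm$ anchored in $U$, and $R(U):=R^+(U)\cup R^-(U)$.

\paragraph{Configurations and partition functions}
A \textbf{configuration} is a set of rectangles no two of which overlap.
For a finite set $G$ of rectangles, let
\[
Z(G):=\sum_{\text{configurations }\omega\subset G}z^{|\omega|},
\]
and let $\mu_G$ be the probability measure giving mass $z^{|\omega|}/Z(G)$ to each configuration $\omega\subset G$.
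Given a sign $q$, a finite set $V$ of blocks and a set $M\subset V^\circ$, define
\[
G^q(V,M):=R^q(V)\cup R^{-q}(M),\qquad G^q(V):=G^q(V,V^\circ),\qquad Z^q(V):=Z(G^q(V)).
\]
The set $V$ may be disconnected and may have holes.
With $G=G^q(V,M)$, the \textbf{correlation functions} are
\[
\rho_1(r_1):=\mu_G(r_1\in\omega),\qquad \rho_2(r_1,r_2):=\mu_G(r_1,r_2\in\omega).
\]

The model of~\cite{he} in a region $\Lambda$ with $q$-boundary conditions is a special case.
There, $V$ is the set of blocks of $\Lambda$, and $M$ is obtained from $V$ by deleting the blocks whose lower left corner is within distance $12\ell$ of $\Lambda^c$.
The correlation functions are defined in~\cite{he} by differentiating the logarithm of the partition function in the fugacities of $r_1$ and $r_2$; for $r_1\ne r_2$ this gives the probabilities above.

\paragraph{Main result}
We use four parameters:
\[
\lambda:=z\ell^2,\qquad \eta:=z^2\ell^2\Delta,\qquad \delta:=e^{-\lambda/10},\qquad \kappa:=128\,(2\delta+37\eta).
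\]
For rectangles $r_1,r_2$, let $D$ be the distance between the indices of the tiles containing their anchors, and put $d_{12}:=\lceil D/2\rceil+1$.
The symbol $\ind{R(V)}(r_1,r_2)$ equals $1$ if both rectangles are in $R(V)$, and $0$ otherwise.

\begin{theorem}[Nematic order]\label{thm:main}
Let $q$ be a sign, $V$ a finite set of blocks, $M\subset V^\circ$, and $r_1,r_2$ rectangles with $d_{12}\ge6$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that
\begin{equation}\label{eq:hyp}
\lambda\ge400\qquad\text{and}\qquad\eta\le10^{-6}.
\end{equation}
Then $\kappa<1/200$, and
\begin{align}
\bigl|\rho_1(r_1)-\ind{R^q(V)}(r_1)\,z\bigr|&\le\ind{R(V)}(r_1)\,\kappa z,\label{eq:one}\\
\bigl|\rho_2(r_1,r_2)-\rho_1(r_1)\rho_1(r_2)\bigr|&\le\ind{R(V)}(r_1,r_2)\,z^2\kappa^{(d_{12}-2)/14}.\label{eq:two}
\end{align}
Condition~\eqref{eq:hyp} holds whenever $400\le z\ell^2\le\sqrt k/4000$, and this interval has positive length if $k\ge3\cdot10^{12}$.

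\item Suppose that $k\ge10^{72}$, and let $W$ be the principal branch of the Lambert function. Then the interval
\begin{equation}\label{eq:interval}
\max\biggl\{\frac{500}{\ell^2}W\Bigl(\frac{\ell^2}{500e\Delta}\Bigr),\frac{150000}{\ell^2}\biggr\}<z<\frac{1000}{\ell^2}W\Bigl(\frac{\ell^2}{1000e\Delta}\Bigr)
\end{equation}
is nonempty. For every $z$ in it, $\epsilon:=e\Delta z<e^{-150}$, and
\begin{align}
\bigl|\rho_1(r_1)-\ind{R^q(V)}(r_1)\,z\bigr|&\le\ind{R(V)}(r_1)\bigl(\tfrac14+e\epsilon\bigr)z,\label{eq:heone}\\
\bigl|\rho_2(r_1,r_2)-\rho_1(r_1)\rho_1(r_2)\bigr|&\le\ind{R(V)}(r_1,r_2)\Bigl[e^3\epsilon^{d_{12}-2}+z^2e^{-(z\ell^2/3000000)(d_{12}-2)}\Bigr].\label{eq:hetwo}
\end{align}
In particular, as $V\uparrow\Z^2$, we have $\liminf\rho_1(r_1)\ge(\frac34-e\epsilon)z$ if $r_1$ has sign $q$, and $\limsup\rho_1(r_1)\le(\frac14+e\epsilon)z$ if $r_1$ has sign $-q$. The $\limsup$ of the left side of~\eqref{eq:hetwo} is at most the expression in square brackets.
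\end{enumerate}
\end{theorem}

Part (b) is the main theorem of~\cite{he}, and we deduce it from part (a) in Sec.~\ref{sec:b}.
Until then we assume~\eqref{eq:hyp}, which implies
\begin{equation}\label{eq:small}
z\le\eta/\lambda<10^{-8},\qquad \ell=\sqrt{\lambda/z}>10^5,\qquad \delta\le e^{-40},\qquad \kappa<1/200.
\end{equation}
Interchanging the two coordinates of the plane maps anchors to anchors and blocks to blocks, and it reverses all signs.
We therefore take $q=+$.
A set $G^+(V,M)$ with $V$ finite and $M\subset V^\circ$ is called a \textbf{domain} of \textbf{size} $|V|$.

\subsection{Tools}

For a set $X$ of rectangles, let $N(X)$ be the set of rectangles that overlap some member of $X$.
Note that $X\subset N(X)$.

\begin{lemma}[Deleting rectangles and constraints]\label{lem:delete}
Let $G$ be a finite set of rectangles and $X\subset G$ a configuration.
\begin{enumerate}[label=(\roman*)]
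\item $\mu_G(X\subset\omega)=z^{|X|}\mu_G(\omega\cap N(X)=\emptyset)$.
\item If the event $E$ is preserved by deleting rectangles, then $\mu_G(E\cap\{X\subset\omega\})\le z^{|X|}\mu_G(E)$.
\item Let $\tilde Z$ be the partition function obtained from $Z(G)$ by allowing $m$ prescribed pairs of distinct rectangles to overlap. Then $Z(G)\ge e^{-2mz^2}\tilde Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\omega\mapsto\omega\setminus X$ is a bijection from the configurations containing $X$ to those avoiding $N(X)$, and it divides weights by $z^{|X|}$.
This gives (i) and (ii).
For (iii), restore the $m$ constraints one at a time.
Whichever constraints are in force, the same deletion argument shows that two given rectangles are both present with probability at most $z^2$.
So each step multiplies the partition function by at least $1-z^2\ge e^{-2z^2}$.
\end{proof}

Let $(\omega,\omega')$ be a pair of configurations, and let $A,B$ be sets of rectangles.
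A \textbf{chain} from $A$ to $B$ is a sequence of distinct rectangles $s_0,\dots,s_m\in\omega\cup\omega'$, with $m\ge0$, $s_0\in A$ and $s_m\in B$, in which consecutive terms overlap.
We write $A\leftrightarrow B$ for the event that such a chain exists.
The next lemma is a form of the disagreement argument of~\cite{berg,bergsteif}.

\begin{lemma}[Swapping]\label{lem:swap}
Let $G$ be a finite set of rectangles.
\begin{enumerate}[label=(\roman*)]
\item Under $\mu_G$, the covariance of the events $\{\omega\cap A=\emptyset\}$ and $\{\omega\cap B=\emptyset\}$ is at most $(\mu_G\otimes\mu_G)(A\leftrightarrow B)$ in absolute value.
\item Let $p$ and $p'$ be the probabilities of $A\leftrightarrow B$ under $\mu_G\otimes\mu_{G\setminus(A\cup B)}$ and $\mu_{G\setminus B}\otimes\mu_{G\setminus A}$, respectively. Then
\[
(1-p)\,Z(G)\,Z(G\setminus(A\cup B))=(1-p')\,Z(G\setminus B)\,Z(G\setminus A).
\]
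\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the set of rectangles of $\omega\cup\omega'$ from which there is a chain to $B$, and put
\[
\tilde\omega:=(\omega\setminus C)\cup(\omega'\cap C),\qquad \tilde\omega':=(\omega'\setminus C)\cup(\omega\cap C).
\]
These are configurations, because no rectangle of $C$ overlaps one of $(\omega\cup\omega')\setminus C$.
The map $(\omega,\omega')\mapsto(\tilde\omega,\tilde\omega')$ preserves $\omega\cup\omega'$ and $|\omega|+|\omega'|$.
It is therefore an involution that preserves the measure $\bP:=\mu_G\otimes\mu_G$ and the event $A\leftrightarrow B$.
If $A\not\leftrightarrow B$, then $C\cap A=\emptyset$, so $\tilde\omega\cap B=\omega'\cap B$ and $\tilde\omega'\cap A=\omega'\cap A$.
Hence
\[
\bP\bigl(\omega'\cap(A\cup B)=\emptyset,\ A\not\leftrightarrow B\bigr)=\bP\bigl(\omega\cap B=\emptyset,\ \omega'\cap A=\emptyset,\ A\not\leftrightarrow B\bigr).
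\]
Dropping the condition $A\not\leftrightarrow B$ increases each side by an amount between $0$ and $\bP(A\leftrightarrow B)$, which gives (i).
Multiplying the identity by $Z(G)^2$ gives (ii).
\end{proof}

A set $\gamma$ of blocks \textbf{surrounds} a block $x$ if it meets each of the four axis-parallel half-lines of blocks that start at $x$.
These half-lines include $x$.

\begin{lemma}[Boundaries]\label{lem:boundary}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item At most $128^{j-1}$ connected sets of $j$ blocks surround a given block. If such a set surrounds both $x$ and $y$, then $j\ge|x-y|+1$.
\item Let $C$ be a finite nonempty connected set of blocks, and let $O$ be a component of its complement. Then $\partial O\subset C$ and $\partial(O^c)\subset\partial C$. Each of the sets $\partial O$ and $\partial(O^c)$ is connected, surrounds every block of $C$ if $O$ is infinite, and surrounds every block of $O$ if $O$ is finite.
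\end{enumerate}
\end{lemma}

\begin{proof}
(i) A connected set of $j$ blocks lies in a $j\times j$ box, and this box contains every block that the set surrounds.
This gives the second assertion.
It also shows that a set surrounding $x$ contains one of the first $j$ blocks of the half-line going right from $x$.
Starting there, a walk of $2(j-1)$ steps around a spanning tree visits the whole set.
So there are at most $j\,8^{2(j-1)}\le128^{j-1}$ possibilities.

(ii) The inclusions hold because $O$ is a component of $C^c$.
One of $O$ and $O^c$ is finite, and a half-line starting in the finite one must cross to the other, so it meets both boundaries.

For connectedness we recall the argument of Tim\'ar~\cite{timar}.
Both $O$ and $O^c$ are connected, since every component of $C^c$ is adjacent to $C$.
Suppose that $\partial O$ splits into two nonempty sets $X_1,X_2$ with no adjacency between them, and let $\Pi_i$ be the set of edges from $O$ to $X_i$ in the adjacency graph.
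Every triangle of this graph has $0$ or $2$ edges in $\Pi_1$.
Every cycle is a sum of triangles modulo $2$, so it has an even number of edges in $\Pi_1$.
But joining an edge of $\Pi_1$ to an edge of $\Pi_2$ by one path in $O$ and one path in $O^c$ gives a cycle with exactly one edge in $\Pi_1$, a contradiction.
The same argument applies to $\partial(O^c)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:geometry}}\label{sec:geometry}

Two horizontal rectangles overlap exactly when their anchors differ by at most $l-1$ horizontally and at most $w-1$ vertically, and similarly for vertical ones.
This gives (i).
In each coordinate, the difference of two anchors is an integer within $1/2$ of the difference of the centers.
The centers of overlapping rectangles are at distance less than $l\le2\ell$, which gives (ii).
In (iii), the centers are at distance at most $\ell-1/2\le l/2$, and perpendicular rectangles overlap whenever their centers are at distance less than $(l+w)/2$. \qed

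\section{Block representation}\label{sec:blocks}

Cut each side of each tile into two intervals, of lengths $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$ in this order.
This divides every block into $144$ \textbf{cells}.
Two cells that touch, possibly only at a corner, fit into a square of $\ell\times\ell$ sites.
By Lem.~\ref{lem:geometry}(iii), rectangles of a configuration that are anchored in the same cell or in touching cells are parallel.

Let $\omega$ be a configuration in a domain $G^+(V,M)$.
A block of $V$ is \textbf{bad} if one of its cells contains no anchor of $\omega$.
In any other block of $V$, all rectangles have the same sign, and we call the block \textbf{plus} or \textbf{minus} accordingly.
Blocks outside $V$ have none of these three types.
Note that a bad block stays bad when rectangles are deleted.

\begin{lemma}\label{lem:blocks}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
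\item Every minus block lies in $M$, and each of its neighbors is minus or bad.
\item The configurations anchored in a given block that leave one of its cells empty have total weight at most
$b:=e^{30-\lambda/5}\,e^{-72\eta}(1+z)^{36\ell^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A minus block contains anchors of vertical rectangles, so it lies in $M\subset V^\circ$.
Each of its neighbors is then in $V$ and has a cell touching one of its cells, so that neighbor cannot be plus.

(ii) Choose the empty cell, an orientation for each of the $36$ tiles, and a set of anchors outside the empty cell.
This bounds the total weight by $144\cdot2^{36}(1+z)^{36\ell^2-\lfloor\ell/2\rfloor^2}$.
Now $144\cdot2^{36}<e^{29.95}<e^{30-72\eta}$, and $\lfloor\ell/2\rfloor^2\log(1+z)\ge\lambda/5$ by~\eqref{eq:small}.
\end{proof}

\section{Peierls estimates}

This section proves the comparison between the two boundary conditions.

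\begin{proposition}\label{prop:main}
For every finite set $U$ of blocks,
\begin{equation}\label{eq:flip}
\bigl|\log Z^+(U)-\log Z^-(U)\bigr|\le|\partial U|.
\end{equation}
\end{proposition}

\subsection{Setup for the induction}

The bound is trivial for $U=\emptyset$.
We fix $n\ge1$ and assume for the rest of the section that
\begin{equation}\label{eq:ih}
\text{the bound~\eqref{eq:flip} holds whenever }|U|<n.
\end{equation}
Under this assumption, we prove Lems.~\ref{lem:bad}, \ref{lem:active} and~\ref{lem:chain} for domains of size at most $n$, and then deduce~\eqref{eq:flip} for $|U|=n$.
Once the induction is complete, the three lemmas hold for all domains.

\subsection{Estimate for the bad blocks}

\begin{lemma}\label{lem:bad}
Let $G=G^+(V,M)$ be a domain of size at most $n$. For every set $S$ of blocks,
\[
\mu_G(\text{all blocks of $S$ are bad})\le\delta^{|S|}.
\]
\end{lemma}

\begin{proof}
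We enlarge $S$ until it encloses all the minus blocks adjacent to it, and then reverse the boundary condition in the enclosed region.

Consider triples $(S,S_+,S_-)$ of disjoint subsets of $V$ with $S_+\cup S_-\subset\partial S$.
Let $E$ be the event that the blocks of $S$ are bad, those of $S_+$ are plus, and those of $S_-$ are minus.
We claim that
\begin{equation}\label{eq:triple}
\mu_G(E)\le\beta:=\delta^{|S|}\,3^{-|S_+|-|S_-|}.
\end{equation}
The lemma is the case $S_+=S_-=\emptyset$.
Since $V$ is finite, we may argue by downward induction and assume the claim for all triples with a larger value of $|S|+|S_+|+|S_-|$.
Let $I$ be the union of the components of $\Z^2\setminus S$ that meet $S_-$.

\medskip\noindent
\emph{Case 1: some block $x\in V\cap\partial S$ is not in $S_+\cup S_-$.}
Split $E$ according to the type of $x$, that is, add $x$ to $S$, to $S_+$ or to $S_-$.
This gives $\mu_G(E)\le(\delta+\frac13+\frac13)\beta\le\beta$.

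\medskip\noindent
\emph{Case 2: $V\cap\partial S=S_+\cup S_-$ and $I\not\subset M\setminus S_+$.}
Fix a path that avoids $S$ and goes from some $x\in S_-$ to some $y\notin M\setminus S_+$.
On $E$, the block $x$ is minus and $y$ is not.
Let $C$ be the component of $x$ in the set of minus blocks, let $O$ be the component of $y$ in $C^c$, and put $\gamma:=\partial(O^c)$.
By Lems.~\ref{lem:boundary}(ii) and~\ref{lem:blocks}(i), $\gamma$ is a connected set of bad blocks that surrounds $x$ or $y$.

The path meets $\gamma$, so $\gamma\not\subset S$.
Since no block of $\partial S$ is bad, the connected set $\gamma$ is disjoint from $S\cup\partial S$.
Thus $E$ is covered by the events of the larger triples $(S\cup\gamma,S_+,S_-)$, and Lem.~\ref{lem:boundary}(i) gives
\[
\mu_G(E)\le2\sum_{j\ge1}128^{j-1}\delta^j\,\beta\le\beta.
\]

\medskip\noindent
\emph{Case 3: $V\cap\partial S=S_+\cup S_-$ and $I\subset M\setminus S_+$.}
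Here $\partial I\subset S$ and $I\cap\partial S=S_-$, so $I^\circ=I\setminus S_-$.
Also $|I|<n$, because $I\subset V^\circ$.
Let
\[
H:=G\setminus\bigl(R(S\cup I)\cup R^-(S_+)\bigr).
\]
A configuration in $E$ consists of a configuration in $H$, a configuration in $G^-(I)$, and a configuration with an empty cell in each block of $S$.
By Lem.~\ref{lem:blocks}(ii) and~\eqref{eq:ih},
\begin{equation}\label{eq:upper}
Z(G)\,\mu_G(E)\le Z(H)\,Z^-(I)\,b^{|S|}\le Z(H)\,Z^+(I)\,(eb)^{|S|}.
\end{equation}

On the other hand, $G$ contains the three disjoint sets $H$, $G^+(I)$ and $R^+(S)$.
Overlapping rectangles are anchored in equal or adjacent blocks.
Since $\partial I\subset S$, no rectangle of $H$ overlaps one of $G^+(I)$.
Moreover, none of the three sets has a vertical rectangle anchored in $S\cup\partial S$.
So, within their union, at most $36\ell^2\Delta|S|$ overlapping pairs involve a rectangle of $R^+(S)$.
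If these pairs are allowed to overlap, the partition function of the union factorizes.
Lem.~\ref{lem:delete}(iii) therefore gives
\begin{equation}\label{eq:lower}
Z(G)\ge Z(H)\,Z^+(I)\,\bigl(e^{-72\eta}(1+z)^{36\ell^2}\bigr)^{|S|}.
\end{equation}
Together, \eqref{eq:upper} and~\eqref{eq:lower} yield $\mu_G(E)\le e^{(31-\lambda/5)|S|}\le(e^{-9}\delta)^{|S|}$.
This is at most $\beta$, because $e^9>3^8$ and $|S_+|+|S_-|\le8|S|$.
\end{proof}

\subsection{Estimates for two independent samples}

In this subsection, $G$ and $G'$ are domains of size at most $n$, and $(\omega,\omega')$ has law $\bP:=\mu_G\otimes\mu_{G'}$.
A block $u$ is \textbf{marked} if at least one of the following holds:
\begin{enumerate}[label=(M\arabic*)]
\item $u$ is bad for $\omega$;
\item $u$ is bad for $\omega'$;
\item a horizontal rectangle of $\omega$ anchored in $u$ overlaps a horizontal rectangle of $\omega'$.
\end{enumerate}
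A block is \textbf{active} if it is marked, or if it is minus for $\omega$ or for $\omega'$.
There are finitely many active blocks.
Every vertical rectangle of $\omega\cup\omega'$ is anchored in an active block, since its block is bad or minus for the configuration containing it.

\begin{lemma}\label{lem:active}
Let $x$ be a block and $d\ge0$ an integer.
The probability that a connected set of active blocks contains both $x$ and a block at distance at least $d$ from $x$ is at most $\kappa^{d+1}/100$.
In particular, $x$ is active with probability at most $\kappa/100$.
\end{lemma}

\begin{proof}
We first show that, for every finite set $S$ of blocks,
\begin{equation}\label{eq:marked}
\bP(\text{all blocks of $S$ are marked})\le(2\delta+37\eta)^{|S|}=(\kappa/128)^{|S|}.
\end{equation}
Fix a partition $S=S_1\cup S_2\cup S_3$, and consider the event that (M$i$) holds on $S_i$ for $i=1,2,3$.
For each $u\in S_3$, specify a pair $(s_u,s'_u)$ of overlapping horizontal rectangles, with $s_u$ anchored in $u$, that is to witness (M3).
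Let $X$ be the set of the $s_u$, and $X'$ the set of the $s'_u$.
By Lems.~\ref{lem:delete}(ii) and~\ref{lem:bad}, the event occurs with $X\subset\omega$ and $X'\subset\omega'$ with probability at most
\[
\delta^{|S_1|+|S_2|}\,z^{|X|+|X'|}.
\]

We sum $z^{|X|+|X'|}$ over the witnesses, choosing them one block at a time.
At the block $u$, there are at most $36\ell^2\Delta$ pairs in which $s'_u$ has not been used before, and each contributes a factor $z^2$.
If instead $s'_u=s'_v$ for an earlier $v$, then the anchors of $s_u$ and $s_v$ are within distance $4\ell$, so $v$ is adjacent to $u$.
There are at most $8\Delta$ such pairs, and each contributes a factor $z$.
The sum is thus at most $(36\eta+8z\Delta)^{|S_3|}\le(37\eta)^{|S_3|}$.
Summing over the partitions proves~\eqref{eq:marked}.

Now suppose that the event in the lemma occurs.
Let $C$ be the component of $x$ in the set of active blocks, and let $O$ be the infinite component of $C^c$.
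Each block of $\partial O$ is active and has an inactive neighbor.
By Lem.~\ref{lem:blocks}(i), it cannot be minus for either configuration, so it is marked.
By Lem.~\ref{lem:boundary}, the set $\partial O$ is connected, surrounds $x$, and has at least $d+1$ blocks.
Hence the probability is at most
\[
\sum_{j\ge d+1}128^{j-1}\Bigl(\frac{\kappa}{128}\Bigr)^j=\frac{\kappa^{d+1}}{128(1-\kappa)}\le\frac{\kappa^{d+1}}{100}.\qedhere
\]
\end{proof}

For an integer $d\ge0$, put $J(d):=\kappa^{\max\{1,\,d-3\}}$.

\begin{lemma}\label{lem:chain}
Let $A$ and $B$ be sets of rectangles anchored in blocks within distance $1$ of the blocks $x$ and $y$, respectively.
If $A\cap B$ contains no horizontal rectangle, then
\[
\bP(A\leftrightarrow B)\le\tfrac14J(|x-y|).
\]
\end{lemma}

\begin{proof}
Let $s_0,\dots,s_m$ be a chain from $A$ to $B$.
If $m=0$, then $s_0$ is vertical, so its block is active.
If $m\ge1$, consider two consecutive terms.
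They are distinct and overlap, so one belongs to $\omega$ and the other to $\omega'$.
Either one of them is vertical, or they witness (M3).
In both cases, at least one of the two is anchored in an active block.

Terms at most two steps apart have anchors within distance $4\ell$, and so lie in equal or adjacent blocks.
The active blocks containing anchors of the chain therefore form a connected set.
This set contains a block within distance $2$ of $x$ and a block within distance $2$ of $y$.
Apply Lem.~\ref{lem:active}, with $d=\max\{0,|x-y|-4\}$, to each of the $25$ blocks within distance $2$ of $x$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

For a finite set $T$ of blocks and $x\in T$, define the increment
\[
g_x(T):=\log Z^+(T)-\log Z^+(T\setminus\{x\}).
\]

\paragraph{Locality of the increments}
Let $|T|\le n$, and let $x,y\in T$ be distinct.
Put
\[
G:=G^+(T),\qquad A:=G\setminus G^+(T\setminus\{x\}),\qquad B:=G\setminus G^+(T\setminus\{y\}).
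\]
The set $A$ consists of the horizontal rectangles anchored in $x$ and the vertical rectangles of $G$ anchored in $x$ or its neighbors, and likewise for $B$ and $y$.
So $A$ and $B$ satisfy the hypotheses of Lem.~\ref{lem:chain}, and $G\setminus(A\cup B)=G^+(T\setminus\{x,y\})$.
All four sets in Lem.~\ref{lem:swap}(ii) are thus domains of size at most $n$, and $p,p'\le\frac14J(|x-y|)$.
It follows that
\[
\bigl|g_x(T)-g_x(T\setminus\{y\})\bigr|=\Bigl|\log\frac{1-p'}{1-p}\Bigr|\le\tfrac13J(|x-y|).
\]
Now let $T$ and $T'$ both contain $x$ and have at most $n$ blocks.
Reducing each of them to $T\cap T'$ one block at a time gives
\begin{equation}\label{eq:local}
|g_x(T)-g_x(T')|\le\frac13\sum_{y\in T\triangle T'}J(|x-y|).
\end{equation}

\paragraph{Two orders of deletion}
Let $|U|=n$.
Write $\sigma(v_1,v_2):=(v_2,v_1)$, and let $\sigma_x(y):=x+\sigma(y-x)$ be the diagonal reflection that fixes the block $x$.
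It is induced by a reflection of the plane that preserves anchors and reverses signs, so $Z^-(T)=Z^+(\sigma_xT)$ for every finite $T$.

Let $L_x$ be the set of blocks that precede or equal $x$ in the lexicographic order.
Then $\sigma_xL_x$ is the corresponding set for the lexicographic order in which the second coordinate is read first.
Telescoping $\log Z^+(U)$ in the first order and $\log Z^-(U)$ in the second, we get
\begin{align*}
\log Z^+(U)&=\sum_{x\in U}g_x(U\cap L_x),\\
\log Z^-(U)&=\sum_{x\in U}\log\frac{Z^-(U\cap\sigma_xL_x)}{Z^-\bigl((U\cap\sigma_xL_x)\setminus\{x\}\bigr)}=\sum_{x\in U}g_x\bigl((\sigma_xU)\cap L_x\bigr).
\end{align*}
The sets $U\cap L_x$ and $(\sigma_xU)\cap L_x$ differ only within $U^c\cup\sigma_x(U^c)$, and $\sigma_x$ preserves the distance to $x$.
By~\eqref{eq:local},
\[
\bigl|\log Z^+(U)-\log Z^-(U)\bigr|\le\frac23\sum_{x\in U}\sum_{y\notin U}J(|x-y|).
\]

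For each of the $8d$ vectors $v$ with $|v|=d\ge1$, fix a path of $d$ steps from $0$ to $v$.
If $x\in U$ and $x+v\notin U$, then the translate of this path by $x$ visits $\partial U$, and $x$ is determined by the time and place of the first visit.
There are thus at most $d\,|\partial U|$ such $x$.
Since $\kappa<1/200$, we conclude that
\[
\bigl|\log Z^+(U)-\log Z^-(U)\bigr|\le\frac{16}{3}|\partial U|\Bigl(30\kappa+\sum_{d\ge5}d^2\kappa^{d-3}\Bigr)\le\frac{16}{3}\cdot31\kappa\,|\partial U|\le|\partial U|.
\]
This completes the induction. \qed

\section{Nematic order}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

We apply Lems.~\ref{lem:active} and~\ref{lem:chain} with $G=G'=G^+(V,M)$.
If $r_1\notin G$, then the left side of~\eqref{eq:one} is zero.
If $r_1\notin G$ or $r_2\notin G$, then the left side of~\eqref{eq:two} is zero.
So we only need to consider rectangles of $G$.

\paragraph{Estimate for the aspect ratio}
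Since $\Delta<4lw$ and $\ell\ge l/2$, we have
\begin{equation}\label{eq:aspect}
\Delta/\ell^2<16/k.
\end{equation}
Thus $\eta<16\lambda^2/k$, which is at most $10^{-6}$ when $\lambda\le\sqrt k/4000$.
If $k\ge3\cdot10^{12}$, then $\sqrt k/4000>400$.

\paragraph{One-point correlation function}
Put $A:=N(\{r_1\})$.
By Lem.~\ref{lem:delete}(i), $\rho_1(r_1)=z\,\mu_G(\omega\cap A=\emptyset)$.

Suppose that $r_1$ is vertical.
If its block is plus, then its cell contains the anchor of a horizontal rectangle of $\omega$, which overlaps $r_1$.
Otherwise its block is active.
Hence $\rho_1(r_1)\le z\kappa/100$.

Suppose that $r_1$ is horizontal.
If $\omega$ meets $A$, then either $\omega$ contains one of the $\Delta$ horizontal rectangles of $A$, or one of the nine blocks within distance $1$ of the block of $r_1$ is active.
Hence
\[
0\le z-\rho_1(r_1)\le z\,(z\Delta+9\kappa/100)\le\kappa z.
\]
This proves~\eqref{eq:one}.

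\paragraph{Two-point correlation function}
Put also $B:=N(\{r_2\})$, let $x$ and $y$ be the blocks containing the anchors of $r_1$ and $r_2$, and let $m:=\max\{1,|x-y|-3\}$.
The assumption $d_{12}\ge6$ gives $D\ge9$, so the two anchors are more than $8\ell$ apart and $A\cap B=\emptyset$.
By Lem.~\ref{lem:delete}(i), the quantity $\rho_2(r_1,r_2)-\rho_1(r_1)\rho_1(r_2)$ is $z^2$ times the covariance in Lem.~\ref{lem:swap}(i).
By Lem.~\ref{lem:chain}, its absolute value is at most $z^2\kappa^m$.
Finally, $D\le6|x-y|+5\le6m+23$, so $d_{12}-2\le3m+11\le14m$.
This proves~\eqref{eq:two}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{sec:b}

Put $K:=\lambda/1000$ and $t:=\ell^2/(1000e\Delta)$, so that $\epsilon=K/t$.
In these variables, \eqref{eq:interval} reads
\[
\max\{W(2t)/2,\ 150\}<K<W(t).
\]
We have $W(2t)<2W(t)$, because $2W(t)e^{2W(t)}>2t$.
We also have $W(t)>150$, because~\eqref{eq:aspect} gives $t>10^{72}/(16000e)>150e^{150}$.
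So the interval is nonempty.

For $z$ in this interval, $Ke^K<t$, and therefore $\epsilon<e^{-K}<e^{-150}$.
Consequently,
\[
\lambda>150000,\qquad \eta=1000K\epsilon/e<400Ke^{-K}<10^{-6},\qquad \kappa<2\cdot10^6Ke^{-K}<e^{-K/2}.
\]
Thus part (a) applies.
Since $\kappa<1/4$, the bound~\eqref{eq:one} implies~\eqref{eq:heone}.
Since $\kappa^{1/14}<e^{-z\ell^2/28000}$, the bound~\eqref{eq:two} implies~\eqref{eq:hetwo}.
These bounds hold for all $V$ and $M$, so the statements about the limit $V\uparrow\Z^2$ follow. \qed

\end{document}
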